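\documentclass[reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem,a4wide}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\hY}{\widehat{\Y}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\hU}{\widehat{\sfU}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
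\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\gell}{\frakg_{\mathsf{ell}}}
\newcommand{\gfin}{\frakg_{\mathsf{f}}}
\newcommand{\Stab}{\mathsf{Stab}^\circ(X)}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\ad}{\operatorname{\mathsf{ad}}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\GL}{\mathsf{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintroduction}{Theorem}
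\renewcommand{\thetheoremintroduction}{\Alph{theoremintroduction}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Kleinian hearts and the completed affine Yangian]{Cohomological Hall algebras of Kleinian hearts as subalgebras of the completed affine Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sala, Schiffmann and Shimpi described the cohomological Hall algebra (COHA) of a stability condition on a Kleinian resolution as a limit of subquotients of the affine Yangian. We prove that all these COHAs are closed subalgebras of a single algebra, the degreewise completion of the affine Yangian. Each has explicit generators and is a factor of a triangular decomposition, and every positive half of the elliptic Lie algebra is quantised in this way. For the nonstandard halves, completing the Yangian is necessary exactly when the torus rescales the symplectic form. Finally, the COHAs form a sheaf of algebras over the stability manifold for a refinement of its topology, but not for the usual topology.
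\end{abstract}

\maketitle

A derived category has many hearts and a quantum group has many positive halves, and \textit{cohomological Hall algebras} (COHAs) ought to turn the former into the latter. Sala, Schiffmann and Shimpi \cite{SSS} tested this principle on the category $\calD=\mathsf{D}^{\mathsf b}_C(X)$, where $X$ is the minimal resolution of a Kleinian singularity $\C^2/G$ and $C$ is the exceptional curve. Their main theorem extends the case of $\mathsf{Coh}_C(X)$, due to Diaconescu, Porta, Sala, Schiffmann and Vasserot \cite{DPSSV}. It says that the heart of any stability condition in Bridgeland's component $\Stab$ has a COHA, isomorphic to a \textit{limit of subquotients} of the affine Yangian $\Y$. The transition maps in this limit are truncations rather than homomorphisms, and the description does not supply a homomorphism from the COHA to $\Y$ or to a completion of $\Y$. Here we construct such a homomorphism and determine its image.

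Let $A\subset\GL(2,\C)$ be a diagonal torus centralising $G$, let $R=\mathsf H_A^\bullet$, and let $\hbar\in R$ be the weight of the symplectic form. The $R$-algebra $\Y$ has generators $e_{i,r},f_{i,r},h_{i,r}$. It deforms the enveloping algebra of the elliptic Lie algebra $\gell$ and contains the affine Lie algebra $\frakg$, whose root system we call $\Delta$. Let $\hY$ be the degreewise completion of $\Y$, and $\dagger$ the anti-involution exchanging $e_{i,r}$ and $f_{i,r}$.

A rational linear form $\lambda$ on the root lattice defines a derivation $\partial_\lambda$ of $\Y$ by $e_{i,r}\mapsto\lambda(\alpha_i)e_{i,r+1}$ and $f_{i,r}\mapsto-\lambda(\alpha_i)f_{i,r+1}$. Given a positive system $P\subset\Delta$ containing the imaginary root $\delta$, put
\begin{equation}\label{eq:derivation}
\partial_\lambda^P\coloneqq\partial_\lambda+\hbar\,\ad\Big(\sum_{\beta\in\Delta^+\smallsetminus P}\lambda(\beta)\,f_\beta e_\beta\Big)\ ,
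\end{equation}
where $e_\beta,f_\beta\in\frakg$ are root vectors with $[e_\beta,f_\beta]=\beta^\vee$. Let $\Y_P$ be the smallest closed $R$-subalgebra of $\hY$ which contains $\frakg_\beta$ for all $\beta\in P$ and is stable under all $\partial^P_\lambda$. Write $\frakn_P\subset\gell$ for the half defined by $P$.

\begin{theoremintroduction}[{=\ref{thm:embedding}, \ref{cor:allhearts}, \ref{thm:generators}}]\label{thm:A}
The following hold for every nontrivial $G$ and every $A$.
\begin{enumerate}
\item For each positive system $P\ni\delta$ there is a heart $\calA_P\subset\calD$ whose $A$-equivariant COHA is isomorphic, as a bigraded topological algebra, to $\Y_P\subset\hY$. The algebra $\Y_P$ is free over $R$, with classical limit $\hU(\frakn_P)$.
\item For each $(Z,\calP)\in\Stab$, the COHA of $\calP(0,1]$ is isomorphic to some $\Y_P$, and the COHA of $\calP[0,1)$ is isomorphic to some $\Y_P^\dagger$.
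\end{enumerate}
In particular, every positive half of $\gell$ is quantised by a COHA inside the one algebra $\hY$.
\end{theoremintroduction}

\subsection*{Triangular decompositions}

Cramer \cite{Cramer} proved that derived equivalent hereditary categories have Hall algebras with the same double, and \cite{SSS} asks for a cohomological counterpart. The next theorem shows that $\hY$ plays the role of the double for all our hearts at once.

\begin{theoremintroduction}[{=\ref{prop:cartan}, \ref{thm:triangular}, \ref{thm:hecke}}]\label{thm:B}
Let $P\ni\delta$ be a positive system and let $\Y^0=R[h_{i,r}]$.
\begin{enumerate}
\item There is a homomorphism $\kappa_P\colon\Y^0\to\hY$ under which the logarithmic generators of $\Y^0$ act on $\Y_P$, by commutators, as tautological classes act on the COHA.
\item The multiplication map $\Y_P^\dagger\otimes_R\Y^0\otimes_R\Y_P\to\hY$ has dense image. It is injective for the systems $P$ produced by Theorem~\ref{thm:A}(2).
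\item The homology of the Nakajima varieties in the chamber of $P$ is a $\hY$-module on which $\Y_P^\dagger$ acts, up to signs, by the Hecke correspondences of $\calA_P$.
\end{enumerate}
\end{theoremintroduction}

We construct no coproduct, so we do not claim that $\hY$ is a Drinfeld double. Our method also does not cover wild quivers, whose hearts need not be limits of braid translates of the standard heart.

\subsection*{The need for a completion}

The strongest statement one could hope for is that each COHA is the completion of a subalgebra of $\Y$ itself which quantises $\frakn_P$. In general this is false.

\begin{theoremintroduction}[{=\ref{thm:sharp}}]\label{thm:C}
Suppose that $P\ni\delta$ is not Weyl-conjugate to $\Delta^+$. Then $\Y$ contains a flat bigraded deformation of $\sfU(\frakn_P)$ if and only if $\hbar=0$ in $R$.
\end{theoremintroduction}

\subsection*{Sheaves on the stability manifold}

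Another question in \cite{SSS} is whether the COHAs of the hearts $\calP(0,1]$ are the fibres of a sheaf of algebras on $\Stab$. We require of such a sheaf that the restriction of a section to a fixed bounded family of objects be locally constant (Definition~\ref{def:sheaf}).

\begin{theoremintroduction}[{=\ref{thm:sheaf}}]\label{thm:D}
There is no sheaf of COHAs on $\Stab$ with its usual topology. There is one after refining the topology so that containing a given quasi-compact open family of objects becomes an open condition on $\calP(0,1]$.
\end{theoremintroduction}

\subsection*{Method and earlier work}

The idea of approximating a heart by braid translates of the standard heart is taken from \cite{DPSSV,SSS}. The COHA of each translate is a conjugate of the positive half $\Y^+$. Our main observation is that these conjugates \textit{converge} in $\hY$, because the quasi-compact topology on a COHA is exactly the topology induced from $\hY$.

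Crossing one wall requires Proposition~\ref{prop:wall}. This is an untruncated form of the theorem of \cite{DPSSV} which relates reflection functors to braid operators. We need exact signs, so we give a direct proof using the weight functions of Tarasov and Varchenko (see \cite{RTV}). Lemma~\ref{lem:HN} is a variant of the description of quotients of $\Y^+$ in \cite{DPSSV}, where the action of tautological classes on the limit algebra is also studied. Sums like the one in \eqref{eq:derivation} are familiar from the operators $J(h_i)$ of \cite{GNW} and from the divisor formulas of \cite{MO}.

\subsection*{Outline}

The results that we quote are collected in \S\ref{sec:prelim}. A single wall is crossed in \S\ref{sec:wall}, and the embedding is built in \S\ref{sec:limit}. The proofs of Theorems~\ref{thm:A} and \ref{thm:B} are completed in \S\ref{sec:structure}. Theorems~\ref{thm:C} and \ref{thm:D} are proved in \S\ref{sec:sharp} and \S\ref{sec:sheaf}.

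\subsection*{Notation}

Stacks are defined over $\C$, and homology has rational coefficients. Our algebras have a \textit{weight} grading by the root lattice and a non-negative \textit{degree} grading, with $\mathsf H^2_A$ in degree one. Bases and lifts are always bihomogeneous, and completions are taken in each bidegree. Let $\frakm\subset R$ be the augmentation ideal. By the graded Nakayama lemma, a map of graded free $R$-modules which is injective or surjective modulo $\frakm$ has the same property. We write $\{x,y\}=xy+yx$.

\section{Affine quivers: hearts, Hall algebras, and Yangians}\label{sec:prelim}

Let $(I,\Omega)$ be the McKay quiver of $G$, with extending vertex $0$, oriented cyclically in type $\mathsf A$. Let $A_{\max}\supset A$ be the largest diagonal torus centralising $G$. It has weights $\varepsilon_1,\varepsilon_2$, which are equal in types $\mathsf D$ and $\mathsf E$, and $\hbar=\varepsilon_1+\varepsilon_2$.

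\subsection{Positive systems}\label{subsec:positive}

The root lattice $\Z I$ has basis $(\alpha_i)$, Euler form $\langle-,-\rangle$, symmetrised form $(-,-)$ and Weyl group $W$. The \textit{height} of $d\in\Z I$ is $|d|=\sum_i d_i$, which may be negative.

A \textit{positive system} is a subset $P\subset\Delta$ with $\Delta=P\sqcup-P$ and $(P+P)\cap\Delta\subset P$. Let $\Pos$ be the set of those containing $\delta$. Write $P\sim_nP'$ if $P$ and $P'$ contain the same roots of height in $[-n,n]$. The classes of these relations generate a topology on $\Pos$. We identify $w\in W$ with $w\Delta^+\in\Pos$.

A linear form $\theta\colon\Z I\to\R$ with $\theta(\delta)\geq0$ defines
\[
P_\theta\coloneqq\{\beta\in\Delta\mid\theta(\beta)>0\}\cup\{\beta\in\Delta^+\mid\theta(\beta)=0\}\ .
\]
This lies in $W$ when $\theta(\delta)>0$. In general it is the limit of $P_{\theta_\epsilon}$ as $\epsilon\to0^+$, where $\theta_\epsilon(d)=\theta(d)+\epsilon|d|$. By Jakobsen and Kac \cite[Proposition~1.7]{JK}, every element of $\Pos$ is $W$-conjugate to some $P_\theta$ with $\theta(\delta)=0$. Hence $W$ is dense in $\Pos$.

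A \textit{wall} is a pair $(w,ws_i)$ with $\beta=w\alpha_i\in\Delta^+$, and its height is $|\beta|$. If $w\sim_nw'$, then a minimal gallery from $w$ to $w'$ crosses only walls of height greater than $n$.

\subsection{Hearts and reflection functors}

Let $\calA$ be the category of nilpotent modules over the preprojective algebra, with simple objects $S_i$. The McKay correspondence identifies $\calD$ with the $2$-Calabi--Yau category $\mathsf D^{\mathsf b}(\calA)$, and we put $[S_i]=\alpha_i$. Cohomology objects $H^k$ are taken with respect to $\calA$. We use the same letter for a subcategory and for its stack of objects, referring to \cite{DPSSV1,DPSSV} for foundations.

The stack of objects of $\calD$ carries tautological complexes $\calV_i$. Write $\{\varepsilon\}$ for the twist by a character with first Chern class $\varepsilon$. An arrow $\omega\colon j\to i$ of the double quiver gives an equivariant map $\calV_j\{\varepsilon_\omega\}\to\calV_i$, where $\varepsilon_\omega=\varepsilon_1$ for $\omega\in\Omega$ and $\varepsilon_\omega=\varepsilon_2$ otherwise. On $\calA$, the preprojective relation at $i$ says that
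\[
\calV_i\{\hbar\}\xrightarrow{\ \mathsf{out}\ }\calW_i\xrightarrow{\ \mathsf{in}\ }\calV_i\ ,\qquad\text{where }\calW_i\coloneqq\bigoplus_{\omega\colon j\to i}\calV_j\{\varepsilon_\omega\}\ ,
\]
is a complex. Put $\calC_i\coloneqq\calW_i-\calV_i-\calV_i\{\hbar\}$ in K-theory.

For a linear form $\theta$, let $\calF_\theta\subset\calA$ consist of the modules all of whose submodules have $\theta\geq0$. Let $\calT_\theta$ consist of those all of whose non-zero quotients have $\theta<0$. This is a torsion pair, with tilted heart
\[
\calH^\theta\coloneqq\{E\in\calD\mid H^0(E)\in\calF_\theta,\ H^1(E)\in\calT_\theta,\ H^k(E)=0\text{ for }k\neq0,1\}\ .
\]
The spherical twists $T_i$ at the objects $S_i$ are $A$-equivariant autoequivalences. They satisfy the braid relations, so reduced words define functors $T_w$. We use the following facts from \cite{SY}, \cite[\S5]{BKT} and \cite[\S3.2]{SSS}.

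\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Let $\calK_i\subset\calA$ consist of the modules without a submodule $S_i$, and $\calK'_i$ of those without a quotient $S_i$. Then $T_iS_i\simeq S_i[-1]$ and $\calA\cap T_i\calA=\calK_i=T_i\calK_i'$. On $\calK_i'$, the functor $T_i$ replaces $\calV_i\{\hbar\}$ by $\ker(\mathsf{in})$, the map $\mathsf{out}$ by the inclusion, and $\mathsf{in}$ by $\mathsf{out}\circ\mathsf{in}$. In K-theory, $T_i^*\calV_j=\calV_j+\delta_{ij}\,\calC_i\{-\hbar\}$.
\item\label{T2} The heart $\calA_w\coloneqq T_w\calA$ equals $\calH^\theta$ for every $\theta$ which is positive on $w\Delta^+$. The classes $\calF_w\coloneqq\calA\cap\calA_w$ satisfy $\calF_{ws_i}\subset\calF_w$ for each wall $(w,ws_i)$.
\end{enumerate}

\subsection{Cohomological Hall algebras}\label{subsec:coha}

Let $\bfH(-)$ denote $A$-equivariant Borel--Moore homology, graded by the class $d$ of objects. Degree $n$ in weight $d$ means homological degree $-(d,d)-2n$. For a stack which is not quasi-compact we take the limit over quasi-compact open substacks, with the limit topology.

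For a heart, let $\mathsf p$ send a short exact sequence to its middle term, and let $\mathsf q$ send it to the pair (quotient, subobject). When $\mathsf p$ is proper, the Hall product is $x\star y=\mathsf p_*\mathsf q^!(x\boxtimes y)$. As usual, we compare Yangians with the twisted product
\begin{equation}\label{eq:twist}
xy\coloneqq(-1)^{\langle d,d'\rangle}\,x\star y\qquad(x,y\text{ of weights }d,d')\ .
\end{equation}
Two bilinear forms with the same diagonal give isomorphic twists, since modulo $2$ they differ by the polarisation of a quadratic form. Therefore equivariant autoequivalences induce isomorphisms of COHAs, and dualities induce anti-isomorphisms.

Let $\sh$ be the direct image from $\bfH(\calA)$ to the cohomology of the stack of all representations of the double quiver. Its values are symmetric polynomials in the Chern roots of the $\calV_i$. It turns $\star$ into the shuffle product \cite{YZ}, in which a root $x$ of the quotient at the vertex $i$ and a root $y$ of the subobject at the vertex $j$ contribute the factor
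\begin{equation}\label{eq:kernel}
\frac{y-x-\hbar}{x-y}\quad\text{if }i=j\ ,\qquad\qquad\prod_{\omega\colon j\to i}(x-y-\varepsilon_\omega)\quad\text{if }i\neq j\ .
\end{equation}
For $A=A_{\max}$ the map $\sh$ is injective. This follows from the localisation theorem, because $\bfH(\calA)_d$ is torsion-free over $\mathsf H^\bullet_{A\times\GL_d}$ by \cite[Theorem~A(c)]{SV}. (Modulo the gauge group, $A_{\max}$ induces all rescalings of the arrows that preserve the relations, so that theorem applies.)

\subsection{The affine Yangian}

Let $\gell$ be the universal central extension of $\gfin[s^{\pm1},t]$, where $\gfin$ is the simple Lie algebra attached to $G$. Its centre is the space of one-forms in $s,t$ modulo exact forms. In weight $k\delta\neq0$, the centre has basis $s^kt^r\,dt$ with $r\geq0$. The degree is the degree in $t$, and the degree zero part of $\gell$ is $\frakg=\gfin[s^{\pm1}]\oplus\Q\mathbf c$.

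Let $\Y$ be the affine Yangian of \cite{DPSSV}, whose presentation is recalled in \cite[\S5.1]{SSS} outside type $\mathsf A_1^{(1)}$. The generators $e_{i,r},h_{i,r},f_{i,r}$ have degree $r$ and weights $\alpha_i,0,-\alpha_i$, and generate subalgebras $\Y^+,\Y^0,\Y^-$. We omit the index $r=0$. Define the \textit{logarithmic generators} $\xi_{i,r}$, and tautological classes $\psi_i(u)$, by
\[
\xi_i(u)=\sum_{r\geq0}\xi_{i,r}u^{-r-1}\coloneqq\frac1\hbar\log\Big(1+\hbar\sum_{r\geq0}h_{i,r}u^{-r-1}\Big)\ ,\qquad\psi_i(u)\coloneqq\frac1\hbar\log\frac{c(\calC_i;u)}{c(\calC_i;u+\hbar)}\ .
\]
Here $c(-;u)$ is the product of $u-x$ over the Chern roots $x$. The coefficients of both series are polynomial in $\hbar$. We use the following results of \cite{DPSSV}; see also \cite[\S5.1]{SSS}, and \cite{GNW} for the last one.

\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} Multiplication gives $\Y^-\otimes_R\Y^0\otimes_R\Y^+\simeq\Y$, and the factors are free over $R$. Modulo $\frakm$ this is the triangular decomposition of $\sfU(\gell)$. In particular $\Y^0=R[\xi_{i,r}]$, and the degree zero part of $\Y$ is $\sfU(\frakg)$.
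\item\label{Y2} The assignment $e_{i,r}\mapsto c_1(\calV_i)^r\cap[\calA_{\alpha_i}]$ identifies $\Y^+$ with $\bfH(\calA)$.\footnote{The negative half is used in \cite{DPSSV,SSS}. The two halves are exchanged by the automorphism $e_{i,r}\leftrightarrow f_{i,r}$, $h_{i,r}\mapsto-h_{i,r}$, $(\varepsilon_1,\varepsilon_2)\mapsto(-\varepsilon_2,-\varepsilon_1)$, which is absorbed in our convention for torus weights.} Here $\calA_d$ is the stack of modules of class $d$.
\item\label{Y3} There is an anti-involution $\dagger$ with $e_{i,r}^\dagger=f_{i,r}$ and $h_{i,r}^\dagger=h_{i,r}$. Apart from the relations inside $\Y^+$, $\Y^0$ and $\Y^-$, the defining relations amount to
\[
[e_{i,r},f_{j,r'}]=\delta_{ij}h_{i,r+r'}\ ,\qquad[\xi_i(u),y]=\psi_i(u)\cap y\quad(y\in\Y^+)\ ,
\]
and their images under $\dagger$. The generators at one vertex satisfy the relations of the Yangian of $\mathfrak{sl}_2$.
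\item\label{Y4} The operators $\ad e_i$ and $\ad f_i$ are locally nilpotent. The automorphisms $\tau_i=e^{\ad e_i}e^{-\ad f_i}e^{\ad e_i}$ satisfy the braid relations, and so define $\tau_w$ for $w\in W$.
\end{enumerate}

By $\mathfrak{sl}_2$-theory, $\tau_i$ commutes with $\dagger$, and $\tau_i^2=(-1)^{(\alpha_i,d)}$ in weight $d$. Expanding $\psi_i(u)$ shows that on $\Y^+$
\begin{equation}\label{eq:lowest}
\ad h_i=-\rk\calC_i\ ,\qquad\ad\xi_{i,1}=-c_1(\calC_i)+\tfrac\hbar2\rk\calC_i\ .
\end{equation}
We use \eqref{eq:twist} to define $\star$ on the whole of $\Y$.

\subsection{The completion}\label{subsec:completion}

For $N\in\Z$, let $\J_N\subset\Y$ be the left ideal generated by the weight spaces of height greater than $N$. By \ref{Y1} it equals $\Y^-\Y^0\bigoplus_{|d|>N}\Y^+_d$. We put $\hY\coloneqq\varprojlim_N\Y/\J_N$, and also write $\J_N$ for the kernel of $\hY\to\Y/\J_N$. We have $\J_{N-|d|}\Y_d\subset\J_N$ and $(\J_N\cap\Y_d)^\dagger\subset\J_{N-|d|}$, so the product and $\dagger$ extend continuously to $\hY$. So does every derivation of weight zero.

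Call a total order on a basis of $\gell$ \textit{normal} if the vectors of positive height come last. The \textit{depth} of an ordered monomial is the total height of its factors of positive height. Choose any lifts of the basis vectors to $\hY$. Then the ordered monomials of depth greater than $N$ lie in $\J_N$. The others form an $R$-basis of $\Y/\J_N$, by Nakayama's lemma. Thus the ordered monomials form a topological basis of $\hY$. We write $\hU(\frakn)$ for the closure of $\sfU(\frakn)$ in $\hY/\frakm\hY$.

\section{Crossing a wall}\label{sec:wall}

\subsection{Harder--Narasimhan strata}

Let $\nu\colon\Z I\to\R$ be linear. Order a basis of $\frakn_{\Delta^+}$ so that the slope $\nu(\beta)/|\beta|$ of the weights weakly increases, and lift it to $\Y^+$. The ordered monomials form an $R$-basis of $\Y^+$. The \textit{$\nu$-depth} of a monomial is the sum of the positive values of $\nu$ on its factors.

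\begin{lemma}\label{lem:HN}
Let $\calU\subset\calA_d$ be the open substack of modules all of whose submodules have $\nu\leq N$. The monomials of weight $d$ and $\nu$-depth greater than $N$ restrict to zero on $\calU$. The remaining ones restrict to an $R$-basis of $\bfH(\calU)$.
\end{lemma}

\begin{proof}
Grouping the factors of equal slope into blocks assigns to each monomial a Harder--Narasimhan (HN) type $\mu=(d^1,\ldots,d^m)$. Order the types totally, refining the inclusion of HN polygons. Then the union $\calA_{\geq\mu}$ of the strata of type at least $\mu$ is closed.

A module with a filtration of type $\mu$ has HN polygon on or above that of $\mu$, with equality only if the filtration is the HN filtration. So a monomial of type $\mu$ is the direct image of a class on $\calA_{\geq\mu}$, supported on strata whose polygons lie on or above that of $\mu$. Over the stratum $\calA_\mu$ the map $\mathsf p$ is proper and bijective. There $\mathsf q$ is an iterated vector bundle stack over $\prod_k\calA^{\mathsf{ss}}_{d^k}$, because the relevant $\Ext^2$ groups are dual to $\Hom$ groups from larger to smaller slope. Hence $\bfH(\calA_\mu)\simeq\bfH(\prod_k\calA^{\mathsf{ss}}_{d^k})$, and our class restricts to the exterior product of the restrictions of its blocks.

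We claim, by induction on $|d|$, that the monomials with one block restrict to a basis of $\bfH(\calA_d^{\mathsf{ss}})$. By induction and the K\"unneth formula, each unstable stratum has even homology, with basis given by the monomials of its type. The long exact sequences therefore split, and these classes together form a basis for the homology of the unstable locus. Their images in $\Y^+_d$ are linearly independent. So the homology of the unstable locus injects into $\bfH(\calA_d)$, the cokernel is $\bfH(\calA_d^{\mathsf{ss}})$, and the claim follows.

Finally, the $\nu$-depth of a monomial is the maximal ordinate of its polygon, and $\calU$ is the union of the strata for which this is at most $N$. The lemma follows by filtering $\bfH(\calU)$ by these strata.
\end{proof}

\subsection{Weight functions}

Let $\F$ be a field of characteristic zero containing $\hbar\neq0$ and parameters $a_1,\ldots,a_n$, with $a_p-a_q\notin\{0,\pm\hbar\}$ for $p\neq q$. Call a symmetric polynomial $g\in\F[z_1,\ldots,z_k]$ \textit{admissible} if it has degree less than $n$ in each variable and vanishes whenever $(z_1,z_2)=(a_p,a_p-\hbar)$ for some $p$. Put
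\[
\widehat g\coloneqq g\Big/\prod_{1\leq r,r'\leq k}(z_r-z_{r'}-\hbar)\ .
\]
For symmetric polynomials $g,g'$ attached to lists of parameters $a,b$, define
\[
g\diamond g'\coloneqq\sum_{z=x\sqcup y}g(x)\,g'(y)\prod\frac{y-x-\hbar}{x-y}\prod(x-b)\prod(a-y-\hbar)\ .
\]
Each product runs over all pairs taken from the two lists involved, and the result is attached to the concatenated list of parameters. This associative product is the part of \eqref{eq:kernel} which involves the Chern roots $z$ of $\calV_i$, the parameters being the Chern roots of $\calW_i$.

For a single parameter, let $u^0$ be the polynomial $1$ in no variables, and $u^1$ the constant $-\hbar$ in one variable. For $K\subset\{1,\ldots,n\}$, the \textit{weight function} $\Phi_K$ is the $n$-fold $\diamond$-product whose $p$th factor is attached to $a_p$, and equals $u^1$ if $p\in K$ and $u^0$ otherwise.

\begin{lemma}\label{lem:weight}
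Let $k\leq n$, and let $K,L$ denote subsets of size $k$.
\begin{enumerate}
\item An admissible polynomial $g$ in $k$ variables with $g(a_L-\hbar)=0$ for all $L$ is zero.
\item Each $\Phi_K$ is admissible, and $\widehat\Phi_K(a_L-\hbar)=\widehat\Phi_{K^c}(a_{L^c})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by descending induction on $m=|M|$ that $g(a_M-\hbar,z_{m+1},\ldots,z_k)=0$. As a polynomial in $z_{m+1}$ this has degree less than $n$. It vanishes at $a_q-\hbar$ for $q\notin M$ by induction, and at $a_p$ for $p\in M$ by admissibility. These are $n$ distinct points.

(2) Each summand of $\Phi_K$ assigns the variables to distinct positions in $K$, and has degree $n-1$ in each variable. Put $z_1=a_p$ and $z_2=a_p-\hbar$. The summand vanishes unless $z_1$ has position at least $p$ and $z_2$ has position at most $p$. In that case it contains the factor $z_1-z_2-\hbar=0$. So $\Phi_K$ is admissible.

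We prove the identity by induction on $n$. Write $a=a_1$, and write $b$ for the remaining parameters. Let $g,g'$ be the weight functions in $b$ for $K\smallsetminus\{1\}$ and $K^c\smallsetminus\{1\}$. We have
\[
\widehat{u^0\diamond g}=\widehat g(z)\prod(a-z-\hbar)\ ,\qquad\widehat{u^1\diamond g}=\sum_{z=\{x\}\sqcup y}\widehat g(y)\,\frac{\prod(x-b)\prod(a-y-\hbar)}{\prod(x-y)(x-y-\hbar)}\ ,
\]
and likewise for $g'$. Put $M=L^c\smallsetminus\{1\}$. There are four cases.
\begin{itemize}
\item If $1\notin K$ and $1\in L$, both sides vanish.
\item If $1\notin K$ and $1\notin L$, only $x=a$ contributes on the right. By induction both sides equal $\widehat{g'}(b_M)\prod_{p\in L}(a-b_p)$.
\item If $1\in K$ and $1\in L$, only $x=a-\hbar$ contributes on the left. By induction both sides equal $\widehat{g'}(b_M)\prod_{q\in M}(a-b_q-\hbar)$.
\item If $1\in K$ and $1\notin L$, put $\varphi(z)=-\hbar\,\widehat{g'}(z,b_M)\prod_{q\in M}(z-b_q-\hbar)$. This is a polynomial of degree less than $|L|$, because $g'$ is admissible. The right side is $\varphi(a)$. By induction the left side is
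\[
\sum_{r\in L}\varphi(b_r)\prod_{p\in L\smallsetminus\{r\}}\frac{a-b_p}{b_r-b_p}\ ,
\]
which equals $\varphi(a)$ by Lagrange interpolation.\qedhere
\end{itemize}
\end{proof}

\subsection{Reflection functors and braid operators}

Fix $i\in I$, and put $\eta(d)=(-1)^{\langle\alpha_i,d\rangle\langle d,\alpha_i\rangle}\chi(d)$. Here the sign character $\chi$ is chosen so that $\eta(\alpha_j)=-1$ if $i,j$ are joined by exactly one edge and it is oriented $i\to j$, while $\eta(\alpha_j)=1$ for all other $j\in I$. In particular $\chi(\alpha_i)=-1$. Define
\[
\sfs_i(y)\coloneqq\eta(d)\,\tau_i(y)\qquad(y\in\Y_d)\ .
\]
The identity $\langle s_id,s_id'\rangle-\langle d,d'\rangle=\langle\alpha_i,d\rangle\langle d',\alpha_i\rangle-\langle\alpha_i,d'\rangle\langle d,\alpha_i\rangle$ shows that $\sfs_i$ is an automorphism of $(\Y,\star)$. It is an involution, since $\eta(d)\eta(s_id)=(-1)^{(\alpha_i,d)}$.

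Let $\UU_i\subset\Y^+$ be the $R$-subalgebra generated by the elements $(\ad e_i)^ke_{j,r}$ with $j\neq i$. In type $\mathsf A_1^{(1)}$ we add the generators
\[
b_r\coloneqq[e_{i,1},e_{j,r}]-[e_i,e_{j,r+1}]+\hbar\{e_i,e_{j,r}\}\ .
\]

\begin{proposition}\label{prop:wall}
The algebra $\UU_i$ is stable under $\sfs_i$ and contains $\frakg_\beta$ for all $\beta\in\Delta^+\smallsetminus\{\alpha_i\}$. The restriction $\UU_i\to\bfH(\calK_i)$ is surjective, and
\[
y|_{\calK_i}=T_{i*}\big(\sfs_i(y)|_{\calK_i'}\big)\qquad\text{for all }y\in\UU_i\ .
\]
\end{proposition}

\begin{proof}
\textit{Surjectivity.} Let $\fraku\subset\frakn_{\Delta^+}$ be the sum of the weight spaces other than that of $\alpha_i$. Since the $e_{j,r}$ generate $\frakn_{\Delta^+}$, the Lie algebra $\fraku$ is generated by its weight spaces $\alpha_j+k\alpha_i$ with $j\neq i$. These are spanned by the reductions of our generators, the $b_r$ accounting for the centre in weight $\delta$. Thus $\UU_i$ maps onto $\sfU(\fraku)$ modulo $\frakm$. In degree zero this gives the assertion on $\frakg_\beta$. By Nakayama's lemma it also gives $\Y^+=\UU_i+\sum_r\Y^+e_{i,r}$.

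The second summand restricts to zero on $\calK_i$. The map $\Y_d^+\to\bfH(\calK_i)_d$ is onto, by Lemma~\ref{lem:HN} with $N=0$, $\nu(\alpha_i)=1$ and $\nu(\alpha_j)=-|d|$ for $j\neq i$. Hence $\UU_i\to\bfH(\calK_i)$ is onto. The remaining assertions are preserved by restriction to a subtorus, so we now assume $A=A_{\max}$.

\textit{Generators.} We check that $\sfs_i$ acts on the shuffle images of the generators by $\Phi_K\mapsto\Phi_{K^c}$. Let $n$ be the number of edges between $i$ and $j$, and put $x=c_1(\calV_j)$. As $e_{j,r}$ is a lowest weight vector for $\mathfrak{sl}_2$, we have $\tau_i(e_{j,r})=(\ad e_i)^ne_{j,r}/n!$. Moreover $\sh(e_{j,r})=x^r\Phi_\emptyset$. This settles the case $n=0$.

Let $e$ denote the polynomial $1$ in one variable with no parameters. Direct calculation gives
\begin{equation}\label{eq:small}
e\diamond u^0+u^0\diamond e=u^1\ ,\qquad e\diamond u^1+u^1\diamond e=0\ .
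\end{equation}
If $n=1$, then $\sfs_i(e_{j,r})=e_i\star e_{j,r}+e_{j,r}\star e_i$ has image $x^r\Phi_{\{1\}}$. This suffices, since $\sfs_i^2=1$.

If $n=2$, the parameters are $x+\varepsilon_1$ and $x+\varepsilon_2$, and $\eta(\delta)=1$. From \eqref{eq:kernel} and \eqref{eq:small} we get
\begin{gather*}
\sh\big([e_i,e_{j,r}]\big)=x^r(\Phi_{\{2\}}-\Phi_{\{1\}})\ ,\qquad\sh(\sfs_ie_{j,r})=x^r\Phi_{\{1,2\}}\ ,\\
\sh(b_r)=-2\hbar\varepsilon_1\varepsilon_2x^r=-\varepsilon_1x^r(\Phi_{\{1\}}+\Phi_{\{2\}})\ .
\end{gather*}
Now $\sfs_i$ negates $[e_i,e_{j,r}]$, which is the middle vector of a three-dimensional $\mathfrak{sl}_2$-module. By \eqref{eq:lowest} we have $[h_{i,1},e_{j,r}]=-2e_{j,r+1}-\hbar\{h_i,e_{j,r}\}$, so $[f_i,b_r]=0$. Since $[h_i,b_r]=0$ too, $b_r$ is $\mathfrak{sl}_2$-invariant and is fixed by $\sfs_i$. This completes the check, and shows that $\UU_i$ is $\sfs_i$-stable.

\textit{Products.} Let $y\in\UU_i$ have weight $d$. Let $\F$ be the field generated by $R$ and the Chern roots of the $\calV_j$ with $j\neq i$, and let $a_1,\ldots,a_n$ now be the Chern roots of $\calW_i$. The factors in \eqref{eq:kernel} which do not involve the vertex $i$ lie in $\F$, and are the same for $y$ and $\sfs_i(y)$. Therefore
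\[
\sh(y)=\sum_{\pi,K}c_{\pi,K}\,\Phi_K(z;\pi a)\ ,\qquad\sh(\sfs_iy)=\sum_{\pi,K}c_{\pi,K}\,\Phi_{K^c}(z;\pi a)
\]
with the same coefficients $c_{\pi,K}\in\F$, where $\pi$ permutes the parameters. By Lemma~\ref{lem:weight}(2), the polynomial $\sh(y)$ is admissible and
\begin{equation}\label{eq:values}
\widehat{\sh(y)}(a_L-\hbar)=\widehat{\sh(\sfs_iy)}(a_{L^c})\qquad\text{whenever }|L|=d_i\ .
\end{equation}

\textit{Geometry.} Consider the smooth stack $\mathcal X$ which parametrises spaces $V_j$ of dimension $d_j$ for $j\neq i$, arbitrary maps along the arrows between them, a subspace $U\subset\calW_i$ of dimension $d_i$, and a map $\calW_i/U\to U\{-\hbar\}$.

In class $d$, the stack $\mathcal X$ is the zero locus of $\mathsf{in}\circ\mathsf{out}$ on the representations of the double quiver with $\mathsf{out}$ injective, and $\calV_i=U\{-\hbar\}$. In class $s_id$, it is the same zero locus on the representations with $\mathsf{in}$ surjective, and $\calV_i=\calW_i/U$. Both zero loci are transverse, with normal Euler class $\prod_{r,r'}(z_r-z_{r'}-\hbar)$. By \ref{T1}, the functor $T_i$ identifies the resulting closed embeddings of $\calK'_i$ and $\calK_i$ into $\mathcal X$.

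Given a class in $\bfH(\calK_i)_d$, push it forward to $\mathcal X$. Then evaluate it at the torus-fixed point where all maps vanish and $U$ is the coordinate subspace indexed by $L$. By the self-intersection formula, the values of $y|_{\calK_i}$ and of $T_{i*}(\sfs_i(y)|_{\calK'_i})$ are the two sides of \eqref{eq:values}. These values determine a class. Indeed, a class whose values all vanish lifts to an element of $\UU_i$, and that element is zero by Lemma~\ref{lem:weight}(1) and the injectivity of $\sh$.
\end{proof}

For a reduced word $w=s_{i_1}\cdots s_{i_k}$, put
\[
\iota_w\coloneqq\sfs_{i_1}\cdots\sfs_{i_k}\circ T_{w*}^{-1}\colon\bfH(\calA_w)\longrightarrow\Y\ .
\]
This preserves weights and the product $\star$. So it is an isomorphism of algebras onto $\tau_w(\Y^+)$.

\begin{corollary}\label{cor:wall}
The map $\iota_w$ does not depend on the reduced word. For each wall $(w,ws_i)$, every class on $\calA_w\cap\calA_{ws_i}$ has extensions $y\in\bfH(\calA_w)$ and $y'\in\bfH(\calA_{ws_i})$ with $\iota_w(y)=\iota_{ws_i}(y')$.
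\end{corollary}

\begin{proof}
If the word for $ws_i$ extends the word for $w$, then the second assertion is Proposition~\ref{prop:wall} transported by $T_w$.

By \ref{Y4}, the maps defined by two reduced words differ by a sign depending only on the weight. This sign is a character of $\Z I$, because the $\sfs_i$ are automorphisms. Take $\beta\in\Delta^+\cap w\Delta^+$ and $0\neq x\in\frakg_\beta$, and let $w_m=s_{i_1}\cdots s_{i_m}$. Then $w_{m-1}^{-1}\beta\in\Delta^+\smallsetminus\{\alpha_{i_m}\}$ for all $m$. Proposition~\ref{prop:wall} and \ref{T2} show that $\iota_{w_m}^{-1}(x)|_{\calF_w}$ is independent of $m$. Thus $\iota_w^{-1}(x)|_{\calF_w}=x|_{\calF_w}$ for every reduced word. This class is non-zero, by Lemma~\ref{lem:HN} with $N=0$ and $\nu=-\theta$ for $\theta$ as in \ref{T2}. Hence the character is trivial on $\Delta^+\cap w\Delta^+$, and this set generates $\Z I$.
\end{proof}

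\section{Limits of hearts and of subalgebras}\label{sec:limit}

\subsection{The heart of a positive system}

Let $E$ belong to a tilt of $\calA$ with cohomology in degrees $0$ and $1$. Then $H^0(E)$ is a subobject of $E$, and $H^0(E')\subset H^0(E)$ for every subobject $E'$. Therefore
\begin{equation}\label{eq:height}
\dim H^0(E)=\text{the largest height of a subobject of }E\ .
\end{equation}
Let $\calU_w(d,N)\subset\calA_w$ be the quasi-compact open substack of objects of class $d$ with $\dim H^0(E)\leq N$.

\begin{proposition}\label{prop:local}
The map $\iota_w$ induces a map of free $R$-modules
\[
\iota_w^{d,N}\colon\bfH(\calU_w(d,N))\longrightarrow(\Y/\J_N)_d\ ,
\]
whose source is a quotient of $\bfH(\calA_w)_d$. Modulo $\frakm$ this map is injective, with the same image as $\sfU(\frakn_{w\Delta^+})_d$. If $w\sim_nw'$ with $n\geq\max(N,N-|d|)$, then $\calU_w(d,N)=\calU_{w'}(d,N)$ and $\iota_w^{d,N}=\iota_{w'}^{d,N}$.
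\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:HN} with $\nu(d')=|wd'|$, and transport it by $T_w$. By \eqref{eq:height}, the open substack in that lemma becomes $\calU_w(d,N)$. Its monomials become normally ordered monomials in lifts of a basis of $\frakn_{w\Delta^+}$, and $\nu$-depth becomes depth. The first two assertions now follow from \S\ref{subsec:completion}.

For the last assertion it suffices to treat a wall $(w,ws_i)$ whose root $\beta$ has height greater than $n$. Put $B=T_wS_i$. By \ref{T1}, the intersection $\calA_w\cap\calA_{ws_i}$ consists of the objects of $\calA_w$ without a subobject $B$. It also consists of the objects of $\calA_{ws_i}$ without a quotient $B[-1]$. In class $d$, such a subobject has height $|\beta|>N$, and the kernel of such a quotient has height $|d|+|\beta|>N$. By \eqref{eq:height}, both $\calU_w(d,N)$ and $\calU_{ws_i}(d,N)$ lie in the intersection, so they are equal. Any class on this stack extends to $\calA_w$, hence to the intersection, and Corollary~\ref{cor:wall} shows that the two maps agree on it.
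\end{proof}

For $P\in\Pos$ we can now define $\calU_P(d,N)$ and $\iota_P^{d,N}$, using any $w$ close enough to $P$. Both are locally constant in $P$. Let $\calA_P$ be the union of all the $\calU_P(d,N)$. Applying the proposition to the objects $M$ and $M[-1]$, for $M\in\calA$, shows that the torsion pairs of the hearts $\calA_w$ stabilise on modules of bounded dimension as $w\to P$. Their limit is therefore a torsion pair, and $\calA_P$ is its tilted heart. Using the forms $\theta_\epsilon$ for generic $\epsilon\to0^+$, together with \ref{T2}, we get
\begin{equation}\label{eq:APtheta}
\calA_{P_\theta}=\calH^\theta\qquad\text{whenever }\theta(\delta)\geq0\ .
\end{equation}

\subsection{The embedding}

\begin{theorem}\label{thm:embedding}
For every $P\in\Pos$ the Hall product on $\bfH(\calA_P)$ is defined, and
\[
\iota_P\coloneqq\bigoplus_d\varprojlim_N\iota_P^{d,N}\colon\bfH(\calA_P)\longrightarrow\hY
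\]
is an isomorphism of bigraded topological algebras onto a closed subalgebra.
\end{theorem}

\begin{proof}
The stacks $\calU_P(d,N)$ form an exhaustion by quasi-compact open substacks, and each $\iota_P^{d,N}$ is injective. So $\iota_P$ is a homeomorphism onto a closed submodule.

Let $0\to E'\to E\to E''\to0$ be exact in $\calA_P$, with $E''$ of class $d$, $E'$ of class $d'$, and $E\in\calU_P(d+d',N)$. By \eqref{eq:height} we have $E'\in\calU_P(d',N)$ and $E''\in\calU_P(d,N-|d'|)$. Thus the stack of short exact sequences over $\calU_P(d+d',N)$ is the stack of exact triangles in $\calD$ with vertices in these three open substacks. For $w$ close to $P$ it coincides, with its derived structure, with the corresponding stack for $\calA_w$. In particular $\mathsf p$ is proper, $\mathsf q$ is quasi-smooth, and the product is defined.

Let $x,y\in\bfH(\calA_P)$ have weights $d,d'$. Choose $x',y'\in\bfH(\calA_w)$ with the same restrictions as $x,y$ to $\calU_P(d,N-|d'|)$ and $\calU_P(d',N)$ respectively. Then $xy$ and $x'y'$ agree on $\calU_P(d+d',N)$. Hence
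\[
\iota_P(xy)\equiv\iota_w(x')\,\iota_w(y')\equiv\iota_P(x)\,\iota_P(y)\pmod{\J_N}\ ,
\]
where the second congruence uses $\J_{N-|d'|}\hY_{d'}\subset\J_N$. As $N$ is arbitrary, $\iota_P$ is multiplicative.
\end{proof}

\subsection{Hearts of stability conditions}

\begin{lemma}\label{lem:chart}
Let $(Z,\calP)\in\Stab$. After applying a braid and a shift, the form $\theta=\operatorname{Im}Z$ satisfies $\theta(\delta)\geq0$, and there is a $\phi\in(0,1)$ with $S_i\in\calP(\phi,1+\phi)$ for all $i$. Whenever these two conditions hold, $\calP(0,1]=\calA_{P_\theta}$.
\end{lemma}

\begin{proof}
We use two consequences of Bridgeland's covering theorem \cite[Theorem~1.3]{Bridgeland}; see also \cite[\S2.5]{SSS}. No root has charge zero. If no root has its charge on the line $e^{\sqrt{-1}\pi\phi}\R$, then $\calP(\phi,1+\phi]$ equals $\calA$ up to a braid and a shift.

Let $\phi_0\in(0,1]$ be the phase of the line through $Z(\delta)$. Choose a generic $\phi\in(0,\phi_0)$, and normalise so that $\calP(\phi,1+\phi]=\calA$. Then $\delta$ has phase $\phi_0$, and both conditions hold.

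Conversely, the condition on the $S_i$ forces $\calP(\phi,1+\phi]=\calA$. A non-zero module then has phase at most $1$ exactly when $\theta\geq0$ on it. Hence $\calP(0,1]=\calH^\theta$, and \eqref{eq:APtheta} applies.
\end{proof}

\begin{corollary}\label{cor:allhearts}
Let $(Z,\calP)\in\Stab$. The COHA of $\calP(0,1]$ is isomorphic to the image of $\iota_P$ for some $P=P_\theta$. The COHA of $\calP[0,1)$ is isomorphic to the image of $\dagger\circ\iota_P$ for some $P=P_\theta$.
\end{corollary}

\begin{proof}
The first assertion follows from the lemma and \S\ref{subsec:coha}. Linear duality of $G$-equivariant $\C[x,y]$-modules gives an $A$-equivariant duality $\mathbb D$ of $\calD$ which preserves $\calA$. The rule $\calP^\vee(\phi)=\mathbb D\calP(1-\phi)$ preserves $\Stab$, and $\mathbb D$ maps $\calP[0,1)$ onto $\calP^\vee(0,1]$. Both $\mathbb D$ and $\dagger$ reverse products, so the second assertion follows from the first.
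\end{proof}

\section{Generators, triangular decompositions, and Hecke operators}\label{sec:structure}

\subsection{Generators}

Consider a class $c=\sum_j\big(\lambda(\alpha_j)c_1(\calV_j)+\rho_j\rk\calV_j\big)$, with $\rho_j\in R$ of degree one. It is additive in exact sequences, so $c\cap-$ is a derivation of $\Y^+$. By \ref{Y3} this extends to a derivation $\partial_c$ of $\Y$ which kills $\Y^0$ and anticommutes with $\dagger$. When all $\rho_j$ vanish we write $c=c_\lambda$, and then $\partial_c=\partial_\lambda$.

\begin{lemma}\label{lem:divisor}
For $y\in\bfH(\calA_P)$ we have $\iota_P(c_\lambda\cap y)=\partial_\lambda^P\iota_P(y)$.
\end{lemma}

\begin{proof}
Put $J=\xi_{i,1}+\frac\hbar2\{e_i,f_i\}$. The relations $[\xi_{i,1},e_i]=2e_{i,1}$ and $[e_{i,1},e_i]=\hbar e_i^2$ give $(\ad e_i)^2J=0$ and $[f_i,[e_i,J]]=2J$. So $J$ is the middle vector of a three-dimensional $\mathfrak{sl}_2$-module. Hence $\tau_iJ=-J$, that is, $\tau_i(\xi_{i,1})=-\xi_{i,1}-\hbar\{e_i,f_i\}$.

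Let $c$ be as above, and put $\zeta=\lambda(\alpha_i)\xi_{i,1}+\rho_ih_i$. The derivation $\partial^\circ=\partial_c-\frac12\ad\zeta$ kills $e_i$ and $f_i$, so it commutes with $\tau_i$. By \ref{T1} and \eqref{eq:lowest},
\[
\partial_{T_i^*c}=\partial^\circ-\tfrac12\ad\zeta+\tfrac\hbar2\lambda(\alpha_i)\ad h_i\ .
\]
Conjugating by $\tau_i$ gives
\[
\tau_i\,\partial_{T_i^*c}\,\tau_i^{-1}=\partial_c+\tfrac\hbar2\lambda(\alpha_i)\ad\big(\{e_i,f_i\}-h_i\big)=\partial_c+\hbar\lambda(\alpha_i)\ad(f_ie_i)\ .
\]
The linear form belonging to $T_w^*c$ is $\lambda\circ w$. Induction along a reduced word therefore yields $\tau_w\,\partial_{T_w^*c_\lambda}\,\tau_w^{-1}=\partial_\lambda^{w\Delta^+}$, which is the lemma for $P=w\Delta^+$. In a fixed weight and modulo $\J_N$, both sides of the asserted identity are locally constant in $P$. The general case follows.
\end{proof}

Modulo $\frakm$, the derivation $\partial_\lambda$ is $\ad h_{i,1}$ when $\lambda=(\alpha_i,-)$. It is the Lie derivative along $ts\,\partial_s$ when $\lambda(d)=d_0$. Starting from $\frakg_\beta$, these derivations produce the whole weight space $(\gell)_\beta$ for every root $\beta$. For real roots the first kind suffices. For $\beta=k\delta$, the first kind produces $s^k\,dt$ and the second kind raises powers of $t$.

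We may thus fix a basis of each $(\gell)_\beta$ made of vectors $x=\partial_{\lambda_1}\cdots\partial_{\lambda_r}x^\circ$ with $x^\circ\in\frakg_\beta$. Put
\begin{equation}\label{eq:lifts}
x_P\coloneqq\partial^P_{\lambda_1}\cdots\partial^P_{\lambda_r}x^\circ\in\hY\ .
\end{equation}
This is a lift of $x$, and it depends continuously on $P$.

\begin{theorem}\label{thm:generators}
The image of $\iota_P$ is $\Y_P$. The normally ordered monomials in the $x_P$ with $x\in\frakn_P$ form a topological $R$-basis of it. In particular $\Y_P$ is free over $R$, and $\Y_P/\frakm\Y_P=\hU(\frakn_P)$.
\end{theorem}

\begin{proof}
If $\beta\in P$, then $\frakg_\beta\subset\tau_w(\Y^+)$ for all $w$ close to $P$. Hence $\frakg_\beta$ lies in the image of $\iota_P$. By Lemma~\ref{lem:divisor} this image contains $\Y_P$, which contains the stated monomials.

A normally ordered monomial of weight $d$ and depth at most $N$ involves only roots of height between $|d|-N$ and $N$. So Proposition~\ref{prop:local} and Nakayama's lemma show that the stated monomials of weight $d$ and depth at most $N$ form a basis of the image of $\iota_P^{d,N}$. Passing to the limit proves the first two assertions. The last follows because $R$ is finite-dimensional in each degree.
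\end{proof}

\subsection{The loop Cartan subalgebra}

Let $\frakt\subset\Y^0$ be the $R$-span of the $\xi_{j,r}$, and extend $\xi_j(u)\mapsto\psi_j(u)$ to an $R$-linear map $\psi$ on $\frakt$. The operators $\sfb_i$ in the next proof are a version of the known braid group action on the Cartan part of a Yangian; see \cite{FWW}.

\begin{proposition}\label{prop:cartan}
There is an algebra homomorphism $\kappa_P\colon\Y^0\to\hY$, equal to the inclusion modulo $\frakm$, such that $[\kappa_P(\xi),\iota_P(y)]=\iota_P(\psi(\xi)\cap y)$ for all $\xi\in\frakt$ and $y\in\bfH(\calA_P)$.
\end{proposition}

\begin{proof}
We first construct a linear map $\sfb_i\colon\frakt\to\frakt$ satisfying
\begin{equation}\label{eq:bi}
\psi\circ\sfb_i=T_i^*\circ\psi\ ,\qquad\tau_i(\sfb_i\xi)-\xi\in\sum_{k\geq1}\Y_{-k\alpha_i}\Y_{k\alpha_i}\ .
\end{equation}
On $\calA_{\alpha_i}$ the class $\psi(\xi_{i,r})$ is $2z^r$ plus lower powers of $z$. So $\frakt$ is the direct sum of the span of the $\xi_{i,r}$ and the submodule of those $\xi$ for which $\psi(\xi)$ does not involve $\calV_i$. The latter elements commute with $e_i$ and $f_i$, and we let $\sfb_i$ fix them.

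On the first summand put $\sfb_i\xi_i(u)=-\xi_i(u+\hbar)$. The first condition in \eqref{eq:bi} holds because $T_i^*\calC_i=-\calC_i\{-\hbar\}$. The second is an identity in the Yangian of $\mathfrak{sl}_2$, stating that two elements have the same Harish-Chandra projection. We may test it on highest weight vectors of finite-dimensional simple modules, whose weights are Zariski dense. If $Q$ is the Drinfeld polynomial, then $\exp(\hbar\xi_i(u))$ acts by $Q(u+\hbar)/Q(u)$ on the highest weight line and by $Q(u-\hbar)/Q(u)$ on the lowest \cite{CP}. The reflection exchanges these lines, and the identity follows.

For a reduced word $w=s_{i_1}\cdots s_{i_k}$, let $\kappa_w\colon\Y^0\to\tau_w(\Y^0)$ be the homomorphism extending $\tau_w\sfb_{i_k}\cdots\sfb_{i_1}$. By \eqref{eq:bi} it satisfies the commutation formula with $\iota_w$. By \eqref{eq:bi} again, $\kappa_{ws_i}\equiv\kappa_w\pmod{\J_N}$ across every wall of height greater than $N$.

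In particular, $\kappa_w$ is a section of the projection $\tau_w(\Y^0)\to(\Y/\J_0)_0=\Y^0$. Modulo $\frakm$ we have $\tau_w(\Y^0)=\Y^0$, so this projection is an isomorphism. Thus $\kappa_w$ is independent of the reduced word, and is the inclusion modulo $\frakm$. By the remark on galleries in \S\ref{subsec:positive}, the limit $\kappa_P=\lim_{w\to P}\kappa_w$ exists, and it has the required properties.
\end{proof}

\subsection{The triangular decomposition}

\begin{theorem}\label{thm:triangular}
The map $\Y_P^\dagger\otimes_R\Y^0\otimes_R\Y_P\to\hY$, $x\otimes h\otimes y\mapsto x\,\kappa_P(h)\,y$, has dense image. It is injective when $P=P_\theta$.
\end{theorem}

\begin{proof}
Modulo $\frakm$ the image contains $\sfU(\gell)$, by the PBW theorem. So it surjects onto each $\Y/\J_N$, which proves density.

If $\theta(\delta)>0$, then $P_\theta=w\Delta^+$ and injectivity is \ref{Y1} transported by $\tau_w$. Suppose that $\theta(\delta)=0$. All the modules are free, so we may work modulo $\frakm$. The weight zero part $\frakh\subset\gell$ normalises $\hU(\frakn_{-P})$. It therefore suffices to prove that multiplication is injective on $\sfU(\frakh)\otimes\hU(\frakn_{-P})\otimes\hU(\frakn_P)$.

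Let $\fraku$ be the sum of the weight spaces of $\gell$ on which $\theta\neq0$. Let $\frakl^\pm$ be the sum of those with $\theta=0$ and weight in $\pm\Delta^+$. Choose a normal order with $\frakh<\frakl^-<\fraku<\frakl^+$. Let $h,x,y$ be ordered monomials in $\frakh,\frakn_{-P},\frakn_P$. In the product $hxy$, only factors from $\fraku$ can be out of order. The subalgebra $\frakl^-\oplus\frakh\oplus\frakl^+$ normalises the space $\fraku$. Hence $hxy$ is the ordered monomial with the same factors, plus ordered monomials with fewer factors from $\fraku$.

A non-zero tensor is a convergent series $\sum c_{h,x,y}\,h\otimes x\otimes y$ in which $x$ and $y$ have finitely many weights. The form $\theta$ takes finitely many values on $\Delta$, and has constant sign on each of $\frakn_{\pm P}\cap\fraku$. So the number of factors from $\fraku$ is bounded in this series. Choose a term for which it is maximal. The corresponding ordered monomial has coefficient $c_{h,x,y}\neq0$ in the product.
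\end{proof}

\subsection{Hecke operators}

Fix a non-zero framing vector, and regard framed representations as modules of dimension $(v,1)$ over the preprojective algebra of the quiver with one extra vertex. Let $\theta$ be positive on $w\Delta^+$. The Nakajima variety $\frakM_w(v)$ parametrises those modules whose non-zero unframed submodules have $\theta>0$ and whose non-zero unframed quotients have $\theta<0$. It depends only on the signs of $\theta$ on the positive roots $\beta\leq v$ \cite{Nakajima}. So we may put $\frakM_P(v)=\frakM_w(v)$ for any $w\sim_{|v|}P$. Let $V_P=\bigoplus_vV_P(v)$ be the equivariant Borel--Moore homology of these varieties, and write $V$ and $\frakM$ when $P=\Delta^+$.

We quote two facts.
\begin{itemize}
\item The functor $T_w$ identifies $\frakM(v')$ with $\frakM_w(v)$, where $(v,1)=w(v',1)$ \cite{SY}.
\item Exact sequences with subobject in $\calA$ define a right Hall action $m\star y$ of $\bfH(\calA)$ on $V$. Moreover $V$ is an integrable $\Y$-module, with $e_{i,r}$ lowering $v$ by $\alpha_i$, in which $y^\dagger m=\pm m\star y$ \cite{Varagnolo,YZ,SV,SV2}.
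\end{itemize}
Here and below $\pm$ is a sign depending only on the weights. The ideal $\J_{|v|}$ kills $V(v)$, so $\hY$ acts on $V$.

The \textit{Hecke correspondence} of $\calA_P$ parametrises triangles $F\to E\to E''$ with $F\in\calA_P$ of class $d$, $E\in\frakM_P(v)$ and $E''\in\frakM_P(v-d)$. Since $H^0(F)\subset E$, we have $F\in\calU_P(d,|v|)$. So this is the image under $T_w$ of a standard correspondence, for any $w$ close to $P$. It therefore defines operators $m\mapsto m\star y$ on $V_P$.

\begin{theorem}\label{thm:hecke}
There is an isomorphism $\phi_P\colon V_P\to V$, preserving $v$, with $\phi_P(m\star y)=\pm\,\iota_P(y)^\dagger\phi_P(m)$ for all homogeneous $m\in V_P$ and $y\in\bfH(\calA_P)$.
\end{theorem}

\begin{proof}
Let $\dot s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$ act on $V$, and define $\dot w$ by a reduced word. By transport of structure, $\phi_w=\dot w\circ T_{w*}^{-1}$ has the required property for $P=w\Delta^+$. It suffices to show that $\phi_{ws_i}=\pm\phi_w$ on $V_w(v)$ for every wall whose root $\beta$ has height greater than $|v|$. Indeed, we can then define $\phi_P$ on $V_P(v)$ using any $w\sim_{|v|}P$, and each instance of the identity reduces to one for a nearby $w$.

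Put $(v',1)=w^{-1}(v,1)$. Then $V(v'-\alpha_i)\simeq V(v-\beta)=0$. So $e_i$ kills $V(v')$, and no $E\in\frakM(v')$ has a submodule $S_i$. By stability and Calabi--Yau duality, $\Ext^k(E,S_i)$ vanishes for $k\neq1$. Its dimension $n$ for $k=1$ is the eigenvalue of $h_i$ on $V(v')$.

Hence $T_i^{-1}E$ is the universal extension of $E$ by $S_i^{\oplus n}$, and it is the only stable extension of $E$ by this module. It follows that
\[
T_{i*}^{-1}m=m\star[\calA_{n\alpha_i}]=\pm f_i^nm/n!\qquad\text{for }m\in V(v')\ .
\]
As $m$ is a highest weight vector of weight $n$ for $\mathfrak{sl}_2$, we get $\dot s_iT_{i*}^{-1}m=\pm m$, as required.
\end{proof}

\section{Subalgebras of the uncompleted Yangian}\label{sec:sharp}

A \textit{flat deformation} of $\sfU(\frakn_P)$ in $\Y$ is a bigraded $R$-subalgebra $B\subset\Y$ such that $B/\frakm B\to\sfU(\gell)$ is injective with image $\sfU(\frakn_P)$.

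\begin{theorem}\label{thm:sharp}
Let $P\in\Pos\smallsetminus W$. If $\hbar=0$, then $\Y\cap\Y_P$ is a flat deformation of $\sfU(\frakn_P)$, and it is dense in $\Y_P$. If $\hbar\neq0$, then $\Y$ contains no flat deformation of $\sfU(\frakn_P)$.
\end{theorem}

\begin{proof}
If $\hbar=0$, then the lifts \eqref{eq:lifts} lie in $\Y$. So $\Y\cap\Y_P$ consists of the finite combinations of the monomials in Theorem~\ref{thm:generators}, which proves the first assertion.

Now suppose that $\hbar\neq0$ and that $B$ is a flat deformation. After applying some $\tau_w$, we may assume that $P=P_\theta$ with $\theta\neq0$ and $\theta(\delta)=0$. Put $\frakp=\frakn_P\cap\frakg$, and write $x(k)=xs^k$ for $x\in\gfin$. Choose root vectors $x_\gamma\in\gfin$ with $(x_\gamma,x_{-\gamma})=1$. Let $\alpha$ be a root of $\gfin$ on which $\theta$ is maximal, and put $h=\alpha^\vee$.

For $\lambda(d)=d_0$, the sum in \eqref{eq:derivation} is $\sum_{\theta(\gamma)>0}\sum_{j\geq1}j\,x_\gamma(-j)x_{-\gamma}(j)$. For $m=1,2$, the element $y_m=\frac1m\partial_\lambda^P(h(m))\in\Y_P$ lifts $hs^mt$. Shifting the index $j$ by $m$ in the commutator shows that
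\[
y_m+\hbar\Sigma_m\in\Y\ ,\qquad\text{where }\Sigma_m\coloneqq\sum_{\theta(\gamma)>0}\gamma(h)\sum_{j\geq1}x_\gamma(-j)\,x_{-\gamma}(j+m)\ .
\]
For $n\in\Z$, define $D_n(u_1,u_2)=[u_1,x_\alpha(n-1)]-[u_2,x_\alpha(n-2)]$. By the choice of $\alpha$, we have $[x_\gamma,x_\alpha]=0$ whenever $\theta(\gamma)>0$. So only the central terms survive in $D_n(\Sigma_1,\Sigma_2)$, and
\begin{equation}\label{eq:anomaly}
D_n(\Sigma_1,\Sigma_2)=\begin{cases}0&\text{if }n\geq0\ ,\\-2\,x_\alpha(n)\,\mathbf c&\text{if }n<0\ .\end{cases}
\end{equation}

Let $b_m\in B$ also lift $hs^mt$. The elements $D_n(y_1,y_2)\in\Y_P$ and $D_n(b_1,b_2)\in B$ have degree one and vanish modulo $\frakm$. By flatness, both lie in $R^1\otimes\hU(\frakp)$, where $R^1$ is the degree one part of $R$. Also $y_m-b_m+\hbar\Sigma_m\in R^1\otimes\sfU(\frakg)$. Apply a linear form $R^1\to\Q$ which sends $\hbar$ to $1$. We obtain $u_1,u_2\in\sfU(\frakg)$ such that
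\begin{equation}\label{eq:obstruction}
D_n(u_1,u_2)-D_n(\Sigma_1,\Sigma_2)\in\hU(\frakp)\cap\sfU(\frakg)=\sfU(\frakp)\qquad\text{for all }n\in\Z\ .
\end{equation}

Order a weight basis of $\frakg$, made of $\mathbf c$ and of vectors $x(k)$, by the power of $s$. When $n$ has large absolute value, moving the mode of large order to the right creates no central terms. This gives an expression
\[
D_n(u_1,u_2)=\sum_av_a\,x_a(n+k_a)\ ,
\]
valid both for $n\gg0$ and for $n\ll0$. Here the $(x_a,k_a)$ are finitely many distinct pairs of a basis vector of $\gfin$ and an integer, and the $v_a\in\sfU(\frakg)$ do not depend on $n$.

For $n\gg0$ the expression is already in PBW order, so \eqref{eq:anomaly} and \eqref{eq:obstruction} force every $v_a$ to lie in $\sfU(\frakp)$. For $n\ll0$ we put it in PBW order by moving the last factor to the left. Since $\mathbf c\notin\frakp$, none of the resulting monomials contains $\mathbf c$. Then $x_\alpha(n)\mathbf c$ has coefficient $2$ in \eqref{eq:obstruction}, which is impossible for an element of $\sfU(\frakp)$.
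\end{proof}

\section{Families over the stability manifold}\label{sec:sheaf}

For $\sigma=(Z,\calP)\in\Stab$, let $\mathbf{HA}_\sigma$ be the COHA of $\calP(0,1]$. For a quasi-compact open substack $\calU$ of the stack of objects of $\calD$, let $O(\calU)$ be the set of $\sigma$ with $\calU\subset\calP(0,1]$. The \textit{refined topology} on $\Stab$ is generated by the usual open sets and the sets $O(\calU)$.

\begin{definition}\label{def:sheaf}
Fix a topology on $\Stab$. A family of elements $y_\sigma\in\mathbf{HA}_\sigma$ of one bidegree, indexed by an open set $O$, is \textit{continuous} if $y_\sigma|_\calU$ is locally constant on $O\cap O(\calU)$ for every $\calU$. A \textit{sheaf of COHAs} is a sheaf $\mathscr H$ of bigraded algebras, together with surjective bigraded homomorphisms $\mathscr H_\sigma\to\mathbf{HA}_\sigma$ from its stalks, which take homogeneous sections to continuous families.
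\end{definition}

\begin{theorem}\label{thm:sheaf}
There is no sheaf of COHAs for the usual topology. For the refined topology, the continuous families form a sheaf of COHAs.
\end{theorem}

\begin{proof}
Let $\sigma_0$ have heart $\calA$, with $Z(S_i)=-1$ and $Z(S_k)=\sqrt{-1}$ for $k\neq i$. Let $\sigma_\epsilon$ be its rotation with heart $\calP(-\epsilon,1-\epsilon]$. By \ref{T2}, this heart is $T_i\calA$ for small $\epsilon>0$, and it has no object of class $\alpha_i$.

Suppose that there is a sheaf of COHAs for the usual topology. Take a vertex $j$ adjacent to $i$, and homogeneous local sections $x,y$ with values $e_i,e_j$ at $\sigma_0$. Then $x$ has value zero at $\sigma_\epsilon$, and hence so does $xy$. The part $\calU$ of $\calK_i$ of class $\alpha_i+\alpha_j$ lies in both hearts, so continuity gives $e_ie_j|_\calU=0$. But $e_ie_j|_\calU=[e_i,e_j]|_\calU$, and this is non-zero by Lemma~\ref{lem:HN}. This contradiction proves the first assertion.

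For the refined topology, we must show that products of continuous families are continuous, and that every homogeneous element of $\mathbf{HA}_{\sigma_0}$ extends to a continuous family near $\sigma_0$. Both statements are local and invariant under braids and shifts. So we may normalise an arbitrary $\sigma_0$ as in Lemma~\ref{lem:chart}.

A root $\beta$ lies in $P\in\Pos$ if and only if $\calA_P$ has an object of class $\beta$. Indeed, such an object lies in $\calA_w$ for all $w$ near $P$, and the converse follows from Theorem~\ref{thm:generators}. Having an object of a given class in the heart is an open condition in the refined topology. Taking $\beta=\delta$, we see that both conditions of Lemma~\ref{lem:chart} hold on a neighbourhood of $\sigma_0$. There the heart is $\calA_{P(\sigma)}$ for some $P(\sigma)\in\Pos$. Taking all $\beta$, we see that $\sigma\mapsto P(\sigma)$ is continuous.

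The stacks $\calU_P(d,N)$ and the injections $\iota_P^{d,N}$ are locally constant in $P$. So a family $(y_\sigma)$ is continuous exactly when $\sigma\mapsto\iota_{P(\sigma)}(y_\sigma)\in\hY$ is continuous. Such families are closed under products.

Finally, expand an element of $\Y_{P(\sigma_0)}$ in the monomials of Theorem~\ref{thm:generators}. Replace each factor $x_{P(\sigma_0)}$ by $x_{P(\sigma)}$ if $x\in\frakn_{P(\sigma)}$, and by zero otherwise. Modulo any $\J_N$ only finitely many monomials survive, independently of $\sigma$. The result is therefore a continuous family extending the given element.
\end{proof}

\begin{thebibliography}{DPSSV1}

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem[Br]{Bridgeland} T.~Bridgeland, \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009).

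\bibitem[CP]{CP} V.~Chari and A.~Pressley, \emph{Yangians and $R$-matrices}, Enseign. Math. \textbf{36} (1990).

\bibitem[Cr]{Cramer} T.~Cramer, \emph{Double Hall algebras and derived equivalences}, Adv. Math. \textbf{224} (2010).

\bibitem[DPSSV1]{DPSSV1} D.-E.~Diaconescu, M.~Porta, F.~Sala, O.~Schiffmann and E.~Vasserot, \emph{Nilpotent cohomological Hall algebras of surfaces}, arXiv:2502.19445.

\bibitem[DPSSV2]{DPSSV} D.-E.~Diaconescu, M.~Porta, F.~Sala, O.~Schiffmann and E.~Vasserot, \emph{Cohomological Hall algebras of one-dimensional sheaves on surfaces and Yangians}, arXiv:2603.03386.

\bibitem[FWW]{FWW} N.~Friesen, A.~Weekes and C.~Wendlandt, \emph{Braid group actions, Baxter polynomials, and affine quantum groups}, Trans. Amer. Math. Soc. (2025).

\bibitem[GNW]{GNW} N.~Guay, H.~Nakajima and C.~Wendlandt, \emph{Coproduct for Yangians of affine Kac--Moody algebras}, Adv. Math. \textbf{338} (2018).

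\bibitem[JK]{JK} H.~P.~Jakobsen and V.~G.~Kac, \emph{A new class of unitarizable highest weight representations of infinite-dimensional Lie algebras, II}, J. Funct. Anal. \textbf{82} (1989).

\bibitem[MO]{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem[Na]{Nakajima} H.~Nakajima, \emph{Quiver varieties and branching}, SIGMA \textbf{5} (2009).

\bibitem[RTV]{RTV} R.~Rim\'anyi, V.~Tarasov and A.~Varchenko, \emph{Partial flag varieties, stable envelopes, and weight functions}, Quantum Topol. \textbf{6} (2015).

\bibitem[SSS]{SSS} F.~Sala, O.~Schiffmann and P.~Shimpi, \emph{Kleinian orbifolds, Cohomological Hall Algebras, and Yangians}, arXiv:2511.08576.

\bibitem[SV1]{SV} O.~Schiffmann and E.~Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, J. Reine Angew. Math. \textbf{760} (2020), arXiv:1705.07488.

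\bibitem[SV2]{SV2} O.~Schiffmann and E.~Vasserot, \emph{Cohomological Hall algebras of quivers and Yangians}, arXiv:2312.15803.

\bibitem[SY]{SY} Y.~Sekiya and K.~Yamaura, \emph{Tilting theoretical approach to moduli spaces over preprojective algebras}, Algebr. Represent. Theory \textbf{16} (2013).

\bibitem[Va]{Varagnolo} M.~Varagnolo, \emph{Quiver varieties and Yangians}, Lett. Math. Phys. \textbf{53} (2000).

\bibitem[YZ]{YZ} Y.~Yang and G.~Zhao, \emph{The cohomological Hall algebra of a preprojective algebra}, Proc. Lond. Math. Soc. \textbf{116} (2018).

\end{thebibliography}

\end{document}
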